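# A short proof of Brooks' theorem for local arc-connectivity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Aboulker, Aubian and Charbit characterised the digraphs with maximum local arc-connectivity $k\ge3$ and dichromatic number $k+1$. We give a short proof of their theorem. We first show that the failure of $k$-colourability is witnessed by a family of arc-disjoint directed cycles. We then delete the arcs of one of these cycles and read the decomposition off the blocks of what remains.

## 1. Introduction

Digraphs are finite and loopless. Cycles are directed, and include the *digons* $[x,y]=\{xy,yx\}$. The *dichromatic number* $\vec\chi(D)$ is the least number of colours in a vertex colouring of $D$ with no monochromatic cycle. We write $\lambda(D)$ for the maximum, over distinct vertices $u,v$, of the number of arc-disjoint directed paths from $u$ to $v$. Connectedness, cutvertices and blocks refer to the underlying graph.

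Neumann-Lara [8] proved that $\vec\chi(D)\le\lambda(D)+1$. The cases of equality are described by two operations.

* **Directed Hajós join.** Let $D_1,D_2$ share exactly one vertex $v$, and let $uv\in A(D_1)$ and $vw\in A(D_2)$. In $D_1\cup D_2$, replace the arcs $uv,vw$ by $uw$.

* **Hajós tree join.** Let $T$ be a plane tree with at least two edges. For each edge $xy$ take a digraph $D_{xy}$, called a *piece*, that contains $[x,y]$ and meets $V(T)$ exactly in $\{x,y\}$. The pieces are disjoint outside $V(T)$. Let $C$ be a cycle through the leaves of $T$ in the cyclic order given by the embedding. The join is
$$C\ \cup\bigcup_{xy\in E(T)}\bigl(D_{xy}-[x,y]\bigr).\tag{1}$$

The *basic* digraphs are the bidirected odd wheels if $k=3$, and the bidirected $K_{k+1}$ if $k\ge4$. Let $\mathcal H_k$ be their closure under the two joins.

**Theorem 1** (Aboulker, Aubian and Charbit [1]). *Let $k\ge3$.*

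1. *A digraph $D$ belongs to $\mathcal H_k$ if and only if it is strong, has no cutvertex, and satisfies $\vec\chi(D)=\lambda(D)+1=k+1$.*
2. *If $\lambda(D)=k$, then $\vec\chi(D)=k+1$ if and only if some block of a strong component of $D$ belongs to $\mathcal H_k$.*

Aubian's thesis [3] contains several independent results. Theorem 1 is its most substantial one, and is the main theorem of its Chapter 4.

### Previous work

The undirected case is due to Aboulker, Brettell, Havet, Marx and Trotignon [2] for $k=3$, and to Stiebitz and Toft [11] in general. Hypergraph versions are studied in [10, 12], and a list version for graphs in [4].

To my knowledge, the only previous proof of Theorem 1 is that of [1, 3]. It first treats digraphs whose minimum cuts are all trivial, with a separate switching argument for $k=3$. A case analysis then gives a decomposition theorem involving a third operation, the Hajós bijoin. Bijoins need not preserve the dichromatic number, so they are reassembled into tree joins through an auxiliary class and several closure lemmas.

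### What is new

The proof below needs no bijoins, switching argument or closure lemmas, and it treats all $k\ge 3$ together. It has two new ingredients. The first is the following.

**Theorem 2.** *If $k\ge3$ and $\lambda(D)\le k<\vec\chi(D)$, then $D$ has a family of pairwise arc-disjoint cycles such that every map $V(D)\to\{1,\dots,k\}$ makes one of them monochromatic.*

The second is Lemma 6. It shows that after the arcs of one such cycle are deleted, each block becomes a piece on adding a digon. The whole tree is thus found in one step. The same lemma handles bidirected digraphs, so the undirected theorem is not assumed.

Besides Menger's theorem we use one outside result, which the original proof also uses.

**Directed Brooks theorem** (Mohar [7]; Harutyunyan and Mohar [5]). *Let $r\ge2$. A connected digraph with all in- and out-degrees at most $r$ and with $\vec\chi>r$ is a bidirected $K_{r+1}$ or, if $r=2$, a bidirected odd cycle.*

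An optional appendix removes this dependence too.

## 2. Cuts in critical digraphs

Fix $k\ge3$. A *colouring* is any map from the vertices to $\{1,\dots,k\}$. It is *proper* if no cycle is monochromatic, and a digraph is *colourable* if it has a proper colouring. A digraph is *critical* if it is not colourable but all its proper subdigraphs are. It is *extremal* if it is critical and $\lambda\le k$.

We allow parallel arcs, so $B+[x,y]$ always has two more arcs than $B$. Critical digraphs have no parallel arcs. For a vertex set $X$, let $d^+(X)$ and $d^-(X)$ count the arcs leaving and entering $X$, and let $N(X)$ be the set of vertices outside $X$ with a neighbour in $X$. A digraph is *Eulerian* if $d^+(v)=d^-(v)$ for every vertex $v$; it need not be connected.

We use these elementary facts freely.

* Proper colourings of blocks can be combined by permuting colours. So a critical digraph is connected and has no cutvertex, and in a colourable digraph every proper colouring of a block extends to the whole digraph.
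* The arcs of an Eulerian digraph can be partitioned into cycles. So its blocks are Eulerian and $d^+(X)=d^-(X)$ for all $X$. Any two vertices of a component are joined by two arc-disjoint directed paths, one in each direction.
* Replacing the arcs of a directed path from $u$ to $v$ by one arc $uv$ does not increase $\lambda$.

The two lemmas in this section are essentially known, and we prove them for completeness. Lemma 3 goes back to Dirac, Gallai and Toft for graphs (see [11]), and to [8, 1] for digraphs. For Lemma 4(a) compare [11, 1]. Lemma 4(b) is a special case of a theorem of Lovász [6].

**Lemma 3.** *Let $D$ be critical and $\emptyset\ne X\subsetneq V(D)$. Then $d^+(X)\ge k$. If $d^+(X)=d^-(X)=k$, then $X$ and its complement can be named $M$ and $R$, in some order, so that $N(R)$ is monochromatic in every proper colouring of $D[M]$.*

*Proof.* Take proper colourings $\alpha$ of $D[X]$ and $\beta$ of $D-X$. For each permutation $\pi$ of the colours, $\alpha\cup\pi\beta$ has a monochromatic cycle, which crosses the cut in both directions. Each arc of the cut is monochromatic for a fraction $1/k$ of the permutations. Hence $d^+(X)\ge k$.

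Suppose that $d^+(X)=d^-(X)=k$. Then each $\pi$ makes exactly one arc in each direction monochromatic, and these two arcs have the same colour. Label each arc $uv$ leaving $X$ by $(\alpha(u),\beta(v))$. Any two labels agree in exactly one coordinate, since otherwise some $\pi$ makes both arcs monochromatic. So all the labels agree in one coordinate and are pairwise distinct in the other.

By symmetry (reverse all arcs and exchange the sides), assume that $\alpha$ has a constant value $c$ on the tails and that the heads have distinct colours under $\beta$. Every arc entering $X$ is monochromatic for some $\pi$, necessarily in colour $c$. Thus $\alpha$ is constant on $N(V(D)\setminus X)$. If we keep $\beta$ and change $\alpha$, the heads still have distinct colours, so the same conclusion holds. Take $M=X$. ∎

In an extremal digraph $D$, call $X$ *tight* if $d^+(X)=k$. By Lemma 3 and Menger's theorem, for all distinct $u,v$ some tight set contains $u$ and not $v$. If $X,Y$ are tight, $X\cap Y\neq\emptyset$ and $X\cup Y\ne V(D)$, then $X\cap Y$ and $X\cup Y$ are tight, because
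$$d^+(X\cap Y)+d^+(X\cup Y)\le d^+(X)+d^+(Y).$$

**Lemma 4.**

(a) *If $\lambda(D)\le k$, then every critical subdigraph of $D$ is a block of a strong component. In particular, if $D$ is also strong, has no cutvertex and is not colourable, then $D$ is extremal.*

(b) *Extremal digraphs are Eulerian. In particular, complements of tight sets are tight.*

(c) *Let $X$ be tight in an extremal digraph $D$. Form $D'$ by replacing $D-X$ with another digraph and reattaching the cut arcs to it, so that every new vertex has in- and out-degree $k$. Then $\lambda(D')\le k$.*

*Proof.* (a) Let $K\subseteq D$ be critical. By Lemma 3 and Menger's theorem, $K$ has $k$ arc-disjoint directed paths from any vertex to any other. So we may assume that $D$ is strong, and $D-A(K)$ has no directed path between distinct vertices of $K$.

In $D-A(K)$, every vertex $w$ reaches some vertex of $K$ and is reached from some vertex of $K$. All these vertices must be one and the same, say $p(w)$. The map $p$ fixes $V(K)$ and agrees on the two ends of every arc outside $K$. Since $K$ has no cutvertex, it is a block.

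(b) Fix $v$. The maximal tight sets avoiding $v$ partition $V(D)\setminus\{v\}$, and each satisfies $d^+(X)=k\le d^-(X)$. Summing $d^+(X)-d^-(X)$ over them gives $d^-(v)\le d^+(v)$. This holds for every $v$, so equality holds throughout.

(c) Only pairs $u,v\in X$ need checking. Take a tight set $Y$ containing $u$ and not $v$. Either $Y$ contains $V(D)\setminus X$, or $Y\cap X$ is tight. In both cases some cut with $k$ leaving arcs separates $u$ from $v$ without splitting $V(D)\setminus X$. This cut persists in $D'$. ∎

By Lemmas 3 and 4(a), both parts of Theorem 1 follow once we show that **the extremal digraphs are exactly the members of $\mathcal H_k$**.

## 3. Arc-disjoint cycles

Call a vertex *high* if its out-degree exceeds $k$. In an extremal digraph, every other vertex has in- and out-degree exactly $k$. A *brick* is an induced subdigraph that is a bidirected $K_k$ or, if $k=3$, a bidirected odd cycle. The use of a maximal acyclic set in the next proof follows [1], which adapts an idea of Rabern [9].

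**Lemma 5.** *Let $D$ be extremal, and let $h$ be a vertex such that no other vertex is high. Then every vertex $x\ne h$ lies in a brick of $D-h$.*

*Proof.* Properly colour $D-x$, and extend the colour class of $h$ to a maximal acyclic set $S\subseteq V(D)$. Then $\vec\chi(D-S)\ge k$, whereas $\vec\chi(D-S-x)\le k-1$. So $x\notin S$, and the component of $D-S$ containing $x$ has dichromatic number at least $k$.

By maximality, every vertex outside $S$ has an in-neighbour and an out-neighbour in $S$. The component therefore has in- and out-degrees at most $k-1$. By the directed Brooks theorem it is a brick. ∎

Call a family of cycles as in Theorem 2 a *certificate*. The two reductions in the following proof are directed forms of those used for critical graphs by Gallai and Toft (see [11]).

**Proof of Theorem 2.** We use induction on the number of high vertices. Passing to a critical subdigraph, we may assume that $D$ is extremal.

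Suppose first that no vertex other than some $h$ is high. Let $D_0$ be obtained by deleting the arcs of all digons. By Lemma 5, every vertex other than $h$ has in- and out-degree at most $1$ in $D_0$. Hence distinct cycles of $D_0$ are arc-disjoint. A monochromatic cycle of $D$ either lies in $D_0$ or uses an arc of a digon, which is then monochromatic. So the digons and the cycles of $D_0$ form a certificate.

Otherwise, take a tight set separating two high vertices, and name the two sides $M,R$ as in Lemma 3. We replace each side in turn. Both resulting digraphs will have fewer high vertices than $D$, and will have $\lambda\le k$ by Lemma 4(c).

*Replacing $M$.* Contract $M$ to a vertex $m$, obtaining $D_1$. A proper colouring of $D_1$ would combine with a proper colouring of $D[M]$ in which $N(R)$ has the colour of $m$, to give a proper colouring of $D$. So $D_1$ is not colourable, and by induction it has a certificate.

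Let $\mathcal R$ consist of the cycles of this certificate that avoid $m$. Each remaining cycle corresponds in $D$ to a walk
$$a_i\to P_i\to b_i\qquad(1\le i\le t),$$
where $a_i,b_i\in M$ and $P_i$ is a directed path in $R$, possibly a single vertex. Here $t\le d^+(m)=k$.

Suppose a colouring of $R$ makes no member of $\mathcal R$ monochromatic. Whichever colour we give to $m$, some $P_i$ must then be monochromatic in that colour. Since $D[R]$ is colourable, we get $t=k$ and:

> (2) If a colouring of $R$ makes no member of $\mathcal R$ monochromatic, then $P_1,\dots,P_k$ are monochromatic in $k$ distinct colours.

In particular, the $P_i$ are vertex-disjoint, and the $k$ walks use all $2k$ arcs of the cut.

*Replacing $R$.* Form $D_2$ from $D[M]$ by adding a bidirected clique on new vertices $r_1,\dots,r_k$, together with the arcs $a_ir_i$ and $r_ib_i$.

Suppose $D_2$ has a proper colouring. By (2), we can properly colour $D[R]$ so that each $P_i$ has the colour of $r_i$. The resulting colouring of $D$ has a monochromatic cycle, say in the colour of $r_i$. This cycle crosses the cut, and can do so only along the two cut arcs of $a_i\to P_i\to b_i$. Replacing its part in $R$ by $r_i$ gives a monochromatic cycle of $D_2$, a contradiction. So $D_2$ has a certificate by induction.

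*Combining.* Discard from this certificate the cycles that use an arc of the clique. In the other cycles replace each $r_i$ by $P_i$, and then add $\mathcal R$. This gives arc-disjoint cycles of $D$.

Take any colouring of $D$ in which no member of $\mathcal R$ is monochromatic. By (2), we may give each $r_i$ the colour of $P_i$, and these colours are distinct. Some cycle of the certificate of $D_2$ is now monochromatic. It uses no arc of the clique, so it yields a monochromatic member of our family. ∎

## 4. Trees of blocks

**Lemma 6.** *Let an extremal digraph $D$ be the union of arc-disjoint Eulerian subdigraphs $F$ and $Z$, with $Z$ connected. Suppose that $U=V(F)\cap V(Z)$ has at least two vertices and is monochromatic in every proper colouring of $F$. Call the vertices of $U$ and the cutvertices of $F$ junctions.*

*Then $F$ is connected, every block $B$ of $F$ contains exactly two junctions $x,y$, and $B+[x,y]$ is extremal.*

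*Proof.* As a proper subdigraph of $D$, $F$ is colourable. Every component of $F$ meets $U$. So $F$ is connected, since otherwise we could permute the colours on one component to give $U$ two colours.

Let $z$ be a cutvertex of $F$. Since $D-z$ is connected,

> (3) every component of $F-z$ meets $U$.

In every proper colouring of $F$, the vertex $z$ has the colour of $U$. Otherwise, on one component of $F-z$, exchange the colour of $U$ with a third colour, used on neither $U$ nor $z$. This keeps the colouring proper and gives $U$ two colours. Thus all junctions have the same colour. Since proper colourings of a block $B$ extend to $F$,

> (4) the junctions in $B$ have the same colour in every proper colouring of $B$.

The block $B$ contains at least two junctions. This is clear if $B=F$. Otherwise $B$ contains a cutvertex $z$ of $F$, and if $z$ were its only junction then $B-z$ would contradict (3).

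Also by (3), every junction in $B$ is connected to $Z$ in the Eulerian digraph $D-A(B)$. So any two junctions $x,y$ in $B$ are joined in $D-A(B)$ by arc-disjoint directed paths, one in each direction. Hence $\lambda(B+[x,y])\le k$. The digraph $B+[x,y]$ is strong, has no cutvertex, and is not colourable by (4). By Lemma 4(a), it is extremal.

Finally, take a tight set $X$ of $B+[x,y]$ containing $x$ and not $y$. Only $k-1$ arcs of $B$ leave $X$. A third junction $z$ in $B$ would lie on the same side as $x$ or as $y$. Then only $k-1$ arcs would leave $X$ in one of $B+[x,z]$ and $B+[y,z]$. Both are extremal by the previous paragraph, so this contradicts Lemma 3. ∎

The cycle that we delete may pass through inner vertices of the resulting tree, as in the extended tree joins of [1, 3]. As observed there, this corresponds to a directed Hajós join.

**Lemma 7.** *Let $D$ be given by (1), where $T$ is a tree with at least one edge, the pieces belong to $\mathcal H_k$, and $C$ is any cycle on a subset of $V(T)$ such that*

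> $(\ast)$ *for every edge $e$ of $T$, exactly one arc of $C$ leaves each component of $T-e$.*

*Then $D\in\mathcal H_k$.*

*Proof.* We use induction on $|E(T)|$. By $(\ast)$, $C$ contains every leaf. If $T$ has one edge, then $D$ equals its only piece. Assume that $T$ has at least two edges.

Suppose that $C=x_1x_2\cdots x_\ell x_1$ contains only leaves. Root $T$ at $x_1$. By $(\ast)$, the leaves below any other vertex form an interval of $x_2,\dots,x_\ell$. Draw the children of each vertex in the order of their intervals. This embedding has leaf order $C$, so $D$ is a Hajós tree join.

Otherwise $C$ contains an inner vertex $v$ of $T$. Let $X$ be the vertex set of the component of $T-v$ containing the successor of $v$ on $C$. Let $uw$ be the unique arc of $C$ leaving $X$. Then $w\ne v$, because $C$ also visits the other components of $T-v$.

Replacing $uw$ by $uv$ and $vw$ splits $C$ into two cycles. They satisfy $(\ast)$ for the trees $T[X\cup\{v\}]$ and $T-X$ respectively, since $v$ lies on the path of $T$ from $u$ to $w$. By induction the two corresponding digraphs belong to $\mathcal H_k$, and $D$ is their directed Hajós join. ∎

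## 5. Proof of Theorem 1

### Extremal digraphs belong to $\mathcal H_k$

Let $D$ be extremal and not basic. We use induction on $|V(D)|$.

Fix a certificate $\mathcal C$. By criticality, its cycles cover all arcs of $D$. Since they are arc-disjoint, each $C\in\mathcal C$ is monochromatic in every proper colouring of $D-A(C)$. Thus Lemma 6 applies with $Z=C$ and $F=D-A(C)$.

**Step 1. For some $C\in\mathcal C$, the digraph $D-A(C)$ has more than one block.**

Any $C\in\mathcal C$ of length at least three will do, since a block contains only two junctions. So assume that $D$ is bidirected and that $\mathcal C$ consists of all its digons.

We claim that there is a set $R$ such that $D[R]$ is connected, $|N(R)|\ge2$, and $N(R)$ is monochromatic in every proper colouring of $D-R$.

* Suppose $D$ has two high vertices. Separate them by a tight set, and take $M,R$ from Lemma 3. Each component of $D[R]$ sends at least $k$ arcs to $M$, so there is only one component. The tight set $M$ contains a high vertex, so $|M|\ge2$. As $D$ has no cutvertex, $|N(R)|\ge2$.

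* Otherwise, Lemma 5 gives a brick with no high vertex. Let $R$ be its vertex set. Each vertex of $R$ has exactly one neighbour outside $R$. If $|N(R)|=1$, then $D$ contains a basic digraph and so equals it. Hence $|N(R)|\ge 2$.

  Suppose a proper colouring of $D-R$ is not constant on $N(R)$. Then some adjacent $u,v\in R$ have differently coloured outside neighbours. Give $u$ the colour of the outside neighbour of $v$, and colour greedily along a Hamilton path of the brick from $u$ to $v$. Each inner vertex of the path has an uncoloured neighbour at its turn, and $v$ has two neighbours of the same colour. This properly colours $D$, a contradiction.

This proves the claim. Apply Lemma 6 with $F=D-R$ and with $Z$ formed by the arcs that have an end in $R$. Let $B$ be a block of $F$, with junctions $x,y$.

Take a tight set of $D$ containing $x$ and not $y$. Since $B+[x,y]$ is critical, at least $k-1$ of the $k$ arcs leaving this set lie in $B$. So there is a digon $C$ outside $B$ such that $x$ and $y$ are disconnected in $D-A(B)-A(C)$. No other vertex of $B$ is incident with an arc outside $B$. Hence $B$ is a block of $D-A(C)$. It misses $R$, so it is not the only block.

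**Step 2. Reading off the join.**

Take $C$ from Step 1, and apply Lemma 6 with $Z=C$ and $F=D-A(C)$. Define a graph $T$ on the junctions, with an edge $xy$ for each block $B$ of $F$ whose junctions are $x,y$. Since $F$ is connected and its cutvertices are junctions, $T$ is a tree.

Each $D_{xy}=B+[x,y]$ is extremal and has fewer vertices than $D$, so it belongs to $\mathcal H_k$. With these pieces, $D$ has the form (1). By Lemma 7, it remains to check $(\ast)$.

Let $e=xy$ be an edge of $T$, and take a tight set $X$ of $D$ containing $x$ and not $y$. By Lemma 3 applied to the pieces, every block split by $X$ contributes at least $k-1$ arcs to $d^+(X)=k$. Since $2(k-1)>k$, only the block corresponding to $e$ is split. Thus $X\cap V(T)$ is the vertex set of a component of $T-e$, and at most one arc of $C$ leaves it.

Both components of $T-e$ contain a leaf of $T$. A leaf is not a cutvertex of $F$, so it lies on $C$. Hence $C$ crosses exactly once in each direction, which proves $(\ast)$.

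### Members of $\mathcal H_k$ are extremal

We check the conditions of Lemma 4(a). Basic digraphs are strong, have no cutvertex and are not colourable. They have $\lambda\le k$ because all but at most one of their vertices have in- and out-degree $k$. Now let $D$ be a join of extremal digraphs, which we call pieces for both joins.

*$D$ is not colourable.* In a directed Hajós join, a proper colouring would give monochromatic directed paths from $v$ to $u$ in $D_1-uv$ and from $w$ to $v$ in $D_2-vw$. With $uw$, these form a monochromatic cycle. In a tree join, every proper colouring of $D_{xy}-[x,y]$ gives $x$ and $y$ the same colour, so $C$ would be monochromatic.

*$D$ is Eulerian and $\lambda(D)\le k$.* Both properties hold for the union of the intact pieces, since the pieces are its blocks. We obtain $D$ from this union by replacing arc-disjoint directed paths by arcs. For a directed Hajós join, the path is $uvw$. For a tree join, the paths are those between consecutive leaves in the walk around the bidirected plane tree.

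*$D$ is strong and has no cutvertex.* The triangle $uvw$ and the underlying graph of $T\cup C$ are 2-connected. The underlying multigraph of $D$ arises from one of them by repeatedly replacing an edge $xy$ with $G-xy$, where $G$ is 2-connected. This preserves 2-connectivity. Being connected and Eulerian, $D$ is strong.

This completes the proof of Theorem 1. ∎

## Appendix. Removing the appeal to the directed Brooks theorem

Our proof for $k$ uses the directed Brooks theorem only for $r=k-1$. The two theorems can therefore be proved together by induction.

Let $D$ satisfy the hypotheses of the directed Brooks theorem, and work with $r$ colours. The first assertion of Lemma 3 holds for any number of colours. So a critical subdigraph of $D$ has all in- and out-degrees equal to $r$, and hence equals $D$.

If $r\ge3$, Theorem 1 for $k=r$ gives $D\in\mathcal H_r$. Every join has a vertex of out-degree at least $2(r-1)>r$. So $D$ is basic and, being regular, is the bidirected $K_{r+1}$.

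It remains to treat $r=2$. Let $D$ be a smallest counterexample. It is not bidirected, so it has an arc $uv$ in no digon. Let $w$ be the other out-neighbour of $u$. Either $v,w$ span no digon, or $u,v$ are the in-neighbours of $w$. After reversing all arcs if necessary, some vertex $s$ therefore has out-neighbours $a,b$ that span no digon. Let $X$ be the vertex set of the component of $D-\{a,b\}$ containing $s$, and let $Y=V(D)\setminus(X\cup\{a,b\})$. Then

> (5) every proper colouring of $D-X$ gives $a$ and $b$ different colours.

Indeed, otherwise colour $X$ greedily in order of decreasing distance from $s$ in the underlying graph of $D[X]$. At its turn, each vertex sees at most one colour on its in-neighbours or at most one on its out-neighbours, so this succeeds.

By (5), $Y\ne\emptyset$. Each of $X,Y$ sends at least two arcs to $\{a,b\}$ and receives at least two. So all these numbers equal two, and $a,b$ are nonadjacent. Identifying $a$ and $b$ in $D-X$ gives a smaller connected 2-regular digraph. By (5) it is not colourable, so it is a bidirected odd cycle. Thus $D[Y]$ is a bidirected path of even order, each end of which has one arc to and one arc from $\{a,b\}$.

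At each end these two arcs form a digon. Otherwise, colouring the path alternately and giving $a,b$ the colour of that end contradicts (5). As $D$ has no cutvertex, one end is attached to $a$ and the other to $b$. Replacing $Y$ by the digon $[a,b]$ now gives a smaller connected 2-regular digraph that is not colourable. It is bidirected by minimality, and hence so is $D$, a contradiction. ∎
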